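\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{df}{Definition}[section]
\newtheorem{definition}[df]{Definition}
\newtheorem{theorem}[df]{Theorem}
\newtheorem{proposition}[df]{Proposition}
\newtheorem{lemma}[df]{Lemma}
\newtheorem{corollary}[df]{Corollary}
\newtheorem{conjecture}[df]{Conjecture}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\title{Monotonicity of the period of the slowly oscillating periodic solutions of Wright's equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A conjecture of Jaquette asserts that the period of the slowly oscillating periodic solution (SOPS) of Wright's equation
\[ y'(t)=-\alpha y(t-1)[1+y(t)] \]
increases with $\alpha$. We prove this conjecture for all $\alpha>\pi/2$. The branch of SOPS, already known to have no fold in $\alpha$, therefore has no fold in the period either. As a consequence, the minimal period of any nonconstant periodic solution determines both $\alpha>0$ and the solution, up to translation. The main tool is a time reflection of the variational equation.
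\end{abstract}

\section{Introduction} \label{sec:intro}

The delay equation
\begin{equation} \label{eq:wright}
y'(t)=-\alpha y(t-1)[1+y(t)],\qquad \alpha>0,
\end{equation}
is named after Wright, who studied it in 1955 \cite{wright}. Seven years later, Jones showed that it has periodic solutions for all $\alpha>\pi/2$ \cite{jones}. They are of the following kind.

\begin{definition}
{\em A periodic solution $y$ of (\ref{eq:wright}) with minimal period $p$ is a {\em slowly oscillating periodic solution} (SOPS) if, after a time translation, $y>0$ on $(0,q)$ and $y<0$ on $(q,p)$, where $q>1$ and $p-q>1$.}
\end{definition}

The uniqueness of the SOPS became known as Jones' conjecture. Chow and Mallet-Paret proved that a branch $\cF_0$ of SOPS bifurcates supercritically from zero at $\alpha=\pi/2$ \cite{CMP}, and Xie obtained uniqueness for $\alpha>5.67$ \cite{xie}. In 2009, Lessard used validated continuation to show that $\cF_0$ has no fold for $\alpha\in[\pi/2+7.3165\times10^{-4},2.3]$ \cite{lessard}. Further computer-assisted proofs removed the folds near $\pi/2$ \cite{BJ} and gave uniqueness on $[1.9,6]$ \cite{JLM}. Finally, Jaquette proved Jones' conjecture \cite{jaquette}. Thus $\cF_0$ contains all SOPS and is a graph over $\alpha\in(\pi/2,\infty)$.

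A point of $\cF_0$ carries a second parameter, its period, and these results do not prevent $\cF_0$ from folding in that direction. The closing section of \cite{jaquette} proposes that it does not.

\begin{conjecture}[Jaquette] \label{conj}
The period of the SOPS of (\ref{eq:wright}) increases monotonically with $\alpha$.
\end{conjecture}

Nussbaum showed that the period never equals $4$ \cite{N4} and that it grows like $e^\alpha/\alpha$ \cite{N82}. Bal\'azs and R\"ost estimated it near the Hopf points \cite{BR}. For general monotone feedback, L\'opez-Nieto proved that branches of periodic solutions are parametrized by the amplitude \cite{LN}, which leaves the behaviour of the period open. In this paper we prove Conjecture~\ref{conj} on the whole branch.

\begin{theorem} \label{thm:main}
The branch $\cF_0$ is a regular $C^1$ curve with no fold in $\alpha$ and no fold in the period. More precisely, the minimal period $p$ is a global $C^1$ parameter on $\cF_0$, its range is $(4,\infty)$, and $\alpha$ increases strictly from $\pi/2$ to $\infty$ as a function of $p$.
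\end{theorem}

The theorem extends to the rapidly oscillating solutions as follows.

\begin{corollary} \label{cor}
A number $P>0$ is the minimal period of a nonconstant solution of (\ref{eq:wright}), for some $\alpha>0$, if and only if $k<1/P<k+1/4$ for an integer $k\ge0$. In that case $\alpha$ is unique and the solution is unique up to translation. For each $k$, the value $\alpha$ is a strictly increasing function of $P$.
\end{corollary}

Let us comment on the proof. The statement about folds in $\alpha$ is Jaquette's theorem, which we use and do not reprove. The new statement concerns the period, and the arguments we add need no computer. Reversing time in the variational equation gives its adjoint, except that the coefficient $1+y$ is reversed too. At a critical point of the period, this yields an integral identity involving the difference between $y$ and its mirror image. When $\max y\ge1$, we show that $y$ crosses each level faster on the way down than on the way up. The integrand then has one sign, which is a contradiction. When $\max y\le1$, estimates on the Fourier coefficients suffice.

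Section~\ref{sec:setup} collects the known results that we need and sets up the problem. Section~\ref{sec:cont} describes the tangent vectors to $\cF_0$. Section~\ref{sec:proof} contains the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor}, and Section~\ref{sec:future} lists some remaining questions.

\section{Set up of the problem \boldmath$G(X,T,\theta)=0$\unboldmath} \label{sec:setup}

We rely on the following published results.

\begin{theorem} \label{thm:known}
\begin{enumerate}
\item[(a)] For each $\alpha>\pi/2$ there is exactly one SOPS up to translation \cite{jones,jaquette}. There is none for $0<\alpha\le\pi/2$ \cite{BJ}.
\item[(b)] As $\alpha\downarrow\pi/2$, the SOPS tends to $0$ uniformly and $p\to4$ \cite{CMP}.
\item[(c)] No SOPS has $p=4$ \cite{N4}, and $p\to\infty$ as $\alpha\to\infty$ \cite{N82}.
\item[(d)] Periodic solutions of analytic autonomous systems with constant delays are real analytic \cite{N73}.
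\item[(e)] The nonconstant periodic solutions with positive parameter are exactly the functions $y((1+kp)t)$, at the parameter $(1+kp)\alpha$, where $k\ge0$ is an integer and $y$ is an SOPS at $\alpha$ with minimal period $p$ \cite[Theorem 1.2]{jaquette}.
\end{enumerate}
\end{theorem}

Let $y$ be an SOPS. From now on we rescale time by $\alpha$, so that the delay is $\tau=\alpha$ and the period is $T=\alpha p$. The function $1+y$ cannot vanish, and we put
\[ N=1+y,\qquad x=\log N,\qquad u=x'. \]
For any function $v$ we write $v_1(t)=v(t-\tau)$. Then
\begin{equation} \label{eq:basic}
u=-y_1,\qquad y'=Nu,\qquad u'=-N_1u_1 .
\end{equation}
Unless stated otherwise, $y>0$ on $(0,q)$ and $y<0$ on $(q,T)$, where $q>\tau$ and $T-q>\tau$. Let $B=T-q-\tau$. The function $x$ increases from its minimum $-m$ to its maximum $M$ on the {\em rising arc} $[-B,\tau]$, and it decreases on the {\em falling arc} $[\tau,T-B]$. Modulo $T$, the zeros of $u$ are $-B$ and $\tau$. They are simple, and consecutive zeros are more than $\tau$ apart. Integrating (\ref{eq:basic}) gives
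\begin{equation} \label{eq:mass}
x(s+\tau)=M-\int_0^s y,\qquad M=\int_{-\tau}^0|y|=\int_0^{q-\tau}y .
\end{equation}

Put $\theta=\tau/T=1/p$ and $x(t)=X(t/T)$. Then $(X,T,\theta)$ is a zero of the $C^1$ map
\[
G:C^1(\R/\mathbb Z)\times\R^2\to C^0(\R/\mathbb Z),\qquad
G(X,T,\theta)=X'+T\big(e^{X(\cdot-\theta)}-1\big).
\]
We regard $\cF_0$ as a set of zeros of $G$, normalized by $X(0)=0<X'(0)$. We describe a vector $(\dot X,\dot T,\dot\theta)$ by
\[ U(t)=\dot X(t/T),\qquad \kappa=\dot T/T,\qquad \nu=T\dot\theta, \]
so that $\dot\tau=\kappa\tau+\nu$. The vector lies in the kernel of $DG$ if and only if the $T$-periodic function $U$ solves
\begin{equation} \label{eq:var}
U'+N_1U_1=\kappa u-\nu u' .
\end{equation}
The multiples of $(U,\kappa,\nu)=(u,0,0)$ are the {\em trivial} solutions. Theorem~\ref{thm:known}(d), applied to the system for $(x,U)$, shows that $x$ and $U$ are analytic. Our goal is to prove that $\nu\ne0$ for every nontrivial solution.

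\section{Continuation of the branch} \label{sec:cont}

Given a solution of (\ref{eq:var}), define
\[ \Gamma=U/u,\qquad J=uU_1-u_1U-\nu uu_1,\qquad K=N_1J/u^2 . \]
From (\ref{eq:basic}) and (\ref{eq:var}) we get
\begin{equation} \label{eq:J}
\Gamma'=\kappa-K,\qquad \frac{J}{uu_1}=\Gamma_1-\Gamma-\nu,\qquad \Big(\frac{J}{uu_1}\Big)'=K-K_1 .
\end{equation}
The function $J$ measures the normal displacement of the planar curve $(x,x_1)$. The next lemma is an infinitesimal form of the nesting theorem of \cite{LN}. We give a direct proof, which is an averaged version of the zero counting in \cite{MPS}.

\begin{lemma} \label{lem:J}
For a nontrivial solution of (\ref{eq:var}), $J$ is not identically zero and does not change sign.
\end{lemma}

\begin{proof}
If $J\equiv0$, then $\Gamma$ is affine with slope $\kappa$ and periodic. Hence $\kappa=0$, $\Gamma$ is constant, and $\nu=0$, so the solution is trivial.

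Let $\sigma=\sgn J$ and $\Xi=|J|/(uu_1)$. By (\ref{eq:J}), almost everywhere,
\[ \Xi'=|K|-|K_1|+|K_1|(1-\sigma\sigma_1). \]
Integrate this over the set $\Omega_\eps$ obtained from $\R/T\mathbb Z$ by removing the $\eps$-neighbourhoods of $t_0$ and $t_0+\tau$, for both zeros $t_0$ of $u$. Since $K$ is bounded near $t_0+\tau$ and $K_1$ is bounded near $t_0$, the term $|K|-|K_1|$ contributes $O(\eps)$. With $[v]_t=v(t+\eps)-v(t-\eps)$, we obtain
\begin{equation} \label{eq:kato}
\int_{\Omega_\eps}|K_1|(1-\sigma\sigma_1)=-\sum_{t_0}\big([\Xi]_{t_0}+[\Xi]_{t_0+\tau}\big)+O(\eps).
\end{equation}

Suppose that $U(t_0)\neq0$. Then $J(t_0)=-u(t_0-\tau)U(t_0)$ and $J(t_0+\tau)=u(t_0+\tau)U(t_0)$ are nonzero and have the same sign. As $\Xi=\sigma(\Gamma_1-\Gamma-\nu)$, the two brackets cancel up to $O(\eps)$.

Suppose that $U(t_0)=0$. Then $\Gamma$ and $K$ are regular at $t_0$, so $J$ vanishes there to second order and $[\Xi]_{t_0}=O(\eps)$. Moreover $[\Xi]_{t_0+\tau}\ge0$, because $uu_1$ passes from negative to positive at $t_0+\tau$.

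Letting $\eps\to0$ in (\ref{eq:kato}) now gives $JJ_1\ge0$ everywhere. If $J$ changed sign at some $t_*$, it would therefore change sign at every point of $t_*+\tau\mathbb Z$. One of these points $t$ satisfies $u(t)u(t-\tau)\ne0$. Indeed, otherwise consecutive zeros of $u$ would be exactly $2\tau$ apart, and $p=4$. At this $t$, the function $(J/(uu_1))'$ vanishes to an even order, possibly zero, while $K$ vanishes to a higher order. By (\ref{eq:J}), $K_1$ vanishes to even order. This contradicts the sign change of $J_1$ at $t$.
\end{proof}

\begin{proposition} \label{prop:curve}
The set $\cF_0$ is a connected regular $C^1$ curve, on which $p>4$. Orient it by increasing $\alpha$. Then $M$ is nondecreasing, and every positive tangent vector is a nontrivial solution of (\ref{eq:var}) with $\kappa\tau+\nu\ge0$ and $J\le0$.
\end{proposition}

\begin{proof}
The operator $DG$ is Fredholm of index $2$. By Lemma~\ref{lem:J}, the linear functional $\int_0^TJ$ on its kernel vanishes only on the trivial solutions. So the kernel has dimension at most $2$, and $DG$ is onto. The condition $X(0)=0$ is transversal, since $u(0)\neq0$. The implicit function theorem then gives a regular $C^1$ arc of normalized solutions through each SOPS. These solutions are again SOPS, because the zeros of $y$ are simple.

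By Theorem~\ref{thm:known}(a), $\alpha$ is injective on each arc. The arcs thus fit together into one curve over $(\pi/2,\infty)$, along which $\dot\tau\ge0$. By continuity and Theorem~\ref{thm:known}(c), $p>4$.

The continuous quantity $\int_0^TJ$ never vanishes along the curve, so $J$ has the same sign at all its points. Also $\dot M=U(\tau)=-J(\tau)/u(0)$, with $u(0)>0$. Since $M>0$ and $M\to0$ as $\alpha\downarrow\pi/2$, the sign must be $J\le0$, and $\dot M\ge0$.
\end{proof}

\section{The proof of Theorem~\ref{thm:main}} \label{sec:proof}

Assume that $\nu=0$ at some point of $\cF_0$. By Proposition~\ref{prop:curve}, we then have a nontrivial solution of (\ref{eq:var}) with $\kappa\ge0$ and $J\le0$. Since $u+N_1=1$, the periodic function $V=U+\kappa$ satisfies
\begin{equation} \label{eq:V}
V'(t+\tau)+N(t)V(t)=\kappa .
\end{equation}
We derive a contradiction separately for $\max y\ge1$ and for $\max y\le1$. Sections~\ref{sec:shape} and~\ref{sec:fourier} establish the necessary bounds on the SOPS, and they do not use the assumption $\nu=0$. Sections~\ref{sec:first} and~\ref{sec:second} contain the two parts of the proof.

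\subsection{The analytic bounds for \boldmath$\max y\ge1$\unboldmath} \label{sec:shape}

\begin{lemma} \label{lem:shape}
Suppose that $M\ge\log2$. Then
\begin{enumerate}
\item[(a)] $u^2-yu'>0$ everywhere;
\item[(b)] if $x(t)=x(\tilde t)$ and $u(t)>0>u(\tilde t)$, then $u(t)<|u(\tilde t)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda=3/2$ if $M\le1$, and $\lambda=1$ if $M>1$. In both cases $\lambda M>1$. Put $\psi(n)=n^\lambda(M-\log n)$.

\smallskip\noindent{\em Step 1: two elementary inequalities.} We claim that
\begin{align}
\lambda e^\xi(e^\xi-1-\xi)&\le(e^\xi-1)^2 &&(0\le\xi\le M), \label{eq:el1}\\
\Psi(\eta):=\psi(1+\eta)-\psi(1-\eta)&>0 &&(0<\eta<1). \label{eq:el2}
\end{align}
For $\lambda=1$, inequality (\ref{eq:el1}) says that $1-e^{-\xi}\le\xi$. Inequality (\ref{eq:el2}) follows from $\Psi'=2(M-1)-\log(1-\eta^2)>0$.

For $\lambda=3/2$, inequality (\ref{eq:el1}) says that $\frac32\xi-\frac12e^\xi+e^{-\xi}-\frac12\ge0$. This function vanishes at $0$, increases up to $\log2$, decreases afterwards, and equals $1-e/2+1/e>0$ at $1$. Next,
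\[ \psi'''(n)=\tfrac18n^{-3/2}\big(3\log n-(3M-2)\big). \]
We have $3M>2$ and $(1+\eta)^{-3/2}\log(1+\eta)<(1-\eta)^{-3/2}|\log(1-\eta)|$, so $\Psi'''<0$. As $\Psi''(0)=0$, the function $\Psi$ is strictly concave. Finally, $\Psi(0)=0$ and $\Psi(1)=2^{3/2}(M-\log2)\ge0$.

\smallskip\noindent{\em Step 2: a criterion.} We shall prove that
\begin{equation} \label{eq:key}
u^2+\lambda(M-x)u'\ge0 .
\end{equation}
By (\ref{eq:basic}) and (\ref{eq:mass}), inequality (\ref{eq:key}) at the time $s+\tau$ reads
\begin{equation} \label{eq:key2}
\lambda y'(s)\int_0^sy\le y(s)^2 .
\end{equation}
The integral is nonnegative, so this is automatic where $y'(s)\le0$.

Suppose that (\ref{eq:key}) holds on one of the two arcs. Then $|u|^\lambda/(M-x)=|y'|^\lambda/\psi(N)$ is a nondecreasing function of $x$ on that arc. Let $\Pi(\eta)$ be the value of $|y'|$ at the point of the arc where $y=\eta$. Let $\eta_0=-\min y$, and note that $\eta_0<1\le\max y$. By (\ref{eq:el2}),
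\begin{equation} \label{eq:P}
\Pi(\eta)>\Pi(-\eta)\qquad(0<\eta<\eta_0).
\end{equation}

\smallskip\noindent{\em Step 3: the rising arc.} We first show that $y''=N(y_1^2-y_1')$ is positive on $[-B,0]$. It is positive at $-B$. Suppose that it has a first zero $b\in(-B,0]$, and put $a=b-\tau$. Then $y(a)=-\eta<0$ and $y'(a)=\eta^2>0$, so $a\in(-B,-\tau]$. By convexity, $|y(t)|\le\eta-\eta^2(t-a)$ on $[a,b]$. Since $|y|$ decreases on $[a,0]$, (\ref{eq:mass}) gives
\[ M\le\int_a^b|y|\le\eta\tau-\tfrac12(\eta\tau)^2\le\tfrac12<\log2, \]
a contradiction. Hence $y^2(s)=2\int_s^0|y|y'\ge2y'(s)\int_0^sy$ for $s\in[-B,0]$. This proves (\ref{eq:key2}) for $s\in[q-T,0]$. So (\ref{eq:key}) and (\ref{eq:P}) hold on the rising arc.

\smallskip\noindent{\em Step 4: the falling arc.} By (\ref{eq:P}), the rising arc takes less time to go from $0$ to $\eta$ than from $-\eta$ to $0$. Therefore $y(t)\ge|y(-t)|$ on $[0,\tau]$, with strict inequality for small $t>0$. Thus $\int_0^\tau y>M=\int_0^{q-\tau}y$, which forces $q<2\tau$. Since $T>4\tau$, we also get $B>\tau$. It follows that
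\begin{equation} \label{eq:concave}
u'=-y_1'<0\quad\text{on }[0,q].
\end{equation}
For $s\in[0,\tau]$ we deduce that $y(s)-x(s)=\int_0^syu\ge u(s)\int_0^sy$. With (\ref{eq:el1}), this gives
\[ \lambda y'(s)\int_0^sy\le\lambda N(s)\big(y(s)-x(s)\big)\le y(s)^2 . \]
So (\ref{eq:key2}) holds on $[0,q]$, and (\ref{eq:key}) and (\ref{eq:P}) hold on the falling arc too.

\smallskip\noindent{\em Step 5: proof of (a).} On $[0,q]$, use (\ref{eq:concave}). Where $y<0$ and $u'\ge0$, use the fact that $u$ and $u'$ have no common zero. Where $y<0$ and $u'<0$, inequality (\ref{eq:key}) gives $u^2\ge\lambda M|u'|>|y||u'|$.

\smallskip\noindent{\em Step 6: proof of (b).} Modulo $T$, we may take $s=t-\tau\in(q-T,0)$ and $\tilde s=\tilde t-\tau\in(0,q)$. Then $u(t)=|y(s)|$ and $|u(\tilde t)|=y(\tilde s)$. By (\ref{eq:mass}) and $\int_0^Ty=0$,
\begin{equation} \label{eq:two}
\int_0^{\tilde s}y=\int_s^0|y|,\qquad \int_{\tilde s}^qy=\int_{q-T}^s|y| .
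\end{equation}
Suppose that $\eta:=y(\tilde s)\le|y(s)|$. If $\tilde s\le\tau$, then (\ref{eq:P}) on the rising arc gives
\[
\int_0^{\tilde s}y=\int_0^\eta\frac{\zeta\,d\zeta}{\Pi(\zeta)}<\int_0^\eta\frac{\zeta\,d\zeta}{\Pi(-\zeta)}\le\int_s^0|y| ,
\]
contrary to the first identity in (\ref{eq:two}). If $\tilde s>\tau$, the same computation on the falling arc contradicts the second identity.
\end{proof}

Part (b) lets us choose a good centre of reflection. Define
\[ I(\mu)=\int_0^TN(t)\,u(2\mu-t)\,dt . \]

\begin{lemma} \label{lem:centre}
Suppose that $M\ge\log2$. There exist $\mu\in\R$ and $s_0\in(0,T/2)$ such that $I(\mu)=0$, $u(\mu-s_0)>0>u(\mu+s_0)$, and $N(\mu+s)-N(\mu-s)$ has the sign of $s_0-s$ for $0<s<T/2$.
\end{lemma}

\begin{proof}
For $-m<\xi<M$, let $t^-\in(-B,\tau)$ and $t^+\in(\tau,T-B)$ be the points where $x=\xi$. By Lemma~\ref{lem:shape}(b), the midpoint $(t^-+t^+)/2$ has positive derivative $\frac12(1/u(t^-)-1/|u(t^+)|)$ with respect to $\xi$. It therefore increases strictly from $\mu_*=T/2-B$ to $\tau$. A change of variables gives
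\[ I(\mu)=\int_{-m}^M\big[N(2\mu-t^-)-N(2\mu-t^+)\big]\,d\xi . \]

Write $t^-=\tau-a$ and $t^+=\tau+b$, so that $b<a<T-b$. The function $x$ has no local maximum in $(\tau+b,T+\tau-b)$, and $x(\tau+b)=\xi<x(\tau-b)$. Hence $x(\tau+a)<x(\tau-b)$, which shows that $I(\tau)<0$.

Now write $t^-=-B+a$ and $t^+=T-B-b$, so that again $b<a<T-b$. There is no local minimum in $(-B+b-T,-B-b)$, and $x(-B+b)<\xi=x(-B-b)$. Hence $x(-B-a)>x(-B+b)$, which shows that $I(\mu_*)>0$.

Choose $\mu\in(\mu_*,\tau)$ with $I(\mu)=0$. It is the midpoint of exactly one pair $t^\pm=\mu\pm s_0$. Suppose that $x(\mu+s)=x(\mu-s)$ for some $s\in(0,T/2)$. Then $\mu$ agrees modulo $T/2$ with the midpoint of the pair at that level. The midpoints fill an interval of length $\tau-\mu_*=T/2-q<T/2$, so this pair is $\mu\pm s_0$, and $s=s_0$. Finally, both $\mu$ and $\mu-T/2$ lie inside the rising arc. So $x(\mu+s)-x(\mu-s)$ is positive for $s$ near $0$ and negative for $s$ near $T/2$.
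\end{proof}

\subsection{The analytic bounds for \boldmath$\max y\le1$\unboldmath} \label{sec:fourier}

As in \cite{lessard,BJ}, we expand $y=\sum c_ke^{ik\omega t}$, where $\omega=2\pi/T$ and $c_0=0$. Here and in Section~\ref{sec:second}, we translate time so that $c_1\ge0$, and we put
\[ r=c_1,\qquad g=|c_2|,\qquad h=|c_3|,\qquad \ell=\sum_{k\ge4}|c_k| . \]
Write $\omega\tau=\pi/2-\delta$. Since $p>4$ and $\tau>\pi/2$, we have $\delta>0$ and $\omega<1$. Let
\[ z=e^{i\omega\tau}=ie^{-i\delta},\qquad d_k=1+ik\omega z^k . \]
If $v$ is $T$-periodic and $v'(t+\tau)+N(t)v(t)$ is constant, its Fourier coefficients satisfy
\begin{equation} \label{eq:lin}
d_k\hat v_k+\widehat{(yv)}_k=0\qquad(k\ge1).
\end{equation}
Taking $v=u$, for which $\hat u_k=-z^{-k}c_k$, we get
\begin{equation} \label{eq:ck}
d_kc_k=-\sum_{j+l=k}z^jc_jc_l .
\end{equation}

\begin{lemma} \label{lem:fourier}
Suppose that $M\le\log2$. Then
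\begin{equation} \label{eq:boot}
\omega\ge0.83,\quad \delta\le0.07,\quad r\le0.45,\quad g\le0.11,\quad h\le0.025,\quad \ell\le0.015 .
\end{equation}
Moreover,
\begin{gather}
|d_2|\ge1.814,\qquad |d_3|\ge3.468,\qquad |d_k|\ge3.15\quad(k\ge4), \label{eq:d}\\
h\le0.225g,\qquad \ell\le0.132g,\qquad r+0.67g\le\tfrac12, \label{eq:ratios}\\
0<g\le0.106,\qquad g\le0.246r,\qquad \textstyle\sum_{j\ge2}|c_jc_{j+1}|\le0.063rg, \label{eq:g}\\
0.334\le-\arg(e^{-i\delta}c_2)\le0.647 . \label{eq:phase}
\end{gather}
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:curve}, the values of $\alpha$ with $M\le\log2$ form an interval with left endpoint $\pi/2$. The quantities in (\ref{eq:boot}) depend continuously on $\alpha$, and (\ref{eq:boot}) holds near $\pi/2$. It is therefore enough to assume (\ref{eq:boot}) and to deduce its strict form, together with (\ref{eq:d})--(\ref{eq:phase}). We write $\langle a\rangle$ for a complex number of modulus at most $a$.

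The bounds (\ref{eq:d}) follow from
\[ |d_2|^2=1+4\omega^2-4\omega\sin2\delta,\qquad |d_3|\ge3\omega+\cos3\delta,\qquad |d_4|^2\ge1+16\omega^2, \]
and from $|d_k|\ge5\omega-1$ for $k\ge5$.

\smallskip\noindent{\em The mode $k=3$.} Equation (\ref{eq:ck}) gives $d_3c_3=-(z+z^2)rc_2+\langle0.9\ell\rangle$, so
\begin{equation} \label{eq:c3}
c_3=\beta rc_2+\langle0.26\ell\rangle,\qquad \beta=-(z+z^2)/d_3 .
\end{equation}
We have $|1+z|^2=2+2\sin\delta\le1.463^2$, whence $|\beta|\le0.422$ and $h\le0.19g+0.26\ell$. The argument of $-(z+z^2)$ is $-\pi/4-3\delta/2$, and that of $d_3=1+3\omega e^{-3i\delta}$ lies in $[-3\delta,0]$. Hence $-0.891\le\arg\beta\le-0.68$.

\smallskip\noindent{\em The modes $k\ge4$.} In (\ref{eq:ck}), a pair $j\neq l$ has the coefficient $z^j+z^l$. Here $|z+z^3|=2\sin\delta\le0.14$. Also $|z^l+z|^2+|z^l+z^{-1}|^2\le4+4\sin\delta$, which implies $|z^l+z|+|z^l+z^{-1}|\le2.926$. Summing over $k\ge4$, we find
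\begin{align*}
3.15\ell&\le g^2+h(0.14r+1.463g+h)+\ell(2.926r+4g+4h+2\ell)\\
&\le0.11g+0.25h+1.89\ell .
\end{align*}
Together with the bound on $h$, this gives $\ell\le0.132g$ and $h\le0.225g$.

\smallskip\noindent{\em The mode $k=2$.} Let $D=-d_2/z=2\omega e^{-i\delta}+ie^{i\delta}$. Equation (\ref{eq:ck}) becomes $Dc_2=r^2-2rc_3\cos2\delta+\langle2g\ell\rangle$. We insert (\ref{eq:c3}) and use $0.454\ell\le0.06g$ to get
\[ r^2=\big(D+D^*+\langle0.06\rangle\big)c_2,\qquad D^*=2\beta r^2\cos2\delta,\qquad |D^*|\le0.171 . \]
In particular $g>0$, since otherwise $y=0$. We have $1.814\le|D|\le\sqrt5$ and
\begin{gather*}
\arg D\le\arctan\frac1{2\omega}\le0.543,\\
\arg(e^{i\delta}D)=\arctan\frac{\cos2\delta}{2\omega-\sin2\delta}\ge\arctan\frac12\ge0.463 .
\end{gather*}
The angle between $D$ and $D^*$ is at most $0.543+0.891<\pi/2$. So adding $D^*$ to $D$ increases the modulus, and it decreases the argument by at most $\arcsin(0.171/1.814)\le0.095$. The last term changes the argument by at most $\arcsin(0.06/1.814)\le0.034$. Consequently,
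\[ 1.754g\le r^2\le2.47g,\qquad 0.334-\delta\le-\arg c_2\le0.577, \]
and (\ref{eq:phase}) follows.

\smallskip\noindent{\em The hypothesis $\max y\le1$.} We have ${\rm Re}\,c_2\ge0.838g$. The argument of $\beta c_2$ lies in $(-\pi/2,0)$, so ${\rm Re}\,c_3\ge-0.26\ell$ by (\ref{eq:c3}). Thus
\[ \tfrac12\ge\tfrac12y(0)\ge r+0.838g-1.26\ell\ge r+0.67g, \]
which completes (\ref{eq:ratios}). Combined with $r^2\le2.47g$, this gives $r<0.45$. Combined with $1.754g\le r^2$, it gives $g<0.106$. Hence $h<0.024$, $\ell<0.014$ and $g/r\le(0.106/1.754)^{1/2}\le0.246$. Moreover,
\[ \sum_{j\ge2}|c_jc_{j+1}|\le0.225g(g+\ell)\le0.063rg, \]
which completes (\ref{eq:g}).

\smallskip\noindent{\em The mode $k=1$.} We have $d_1=1-\omega e^{-i\delta}$ and $|z^2+z^{-1}|\le\sqrt2$. So (\ref{eq:ck}) gives $1-\omega\le|d_1|\le(\sqrt2+0.126)g<0.17$.

Finally, $\int_0^Tyy_1=-\int_0^T(e^x-1)x'=0$, that is, $\sum_{k\ge1}|c_k|^2\cos k\omega\tau=0$. Hence $r^2\sin\delta\le g^2+h^2+\ell^2\le1.069g^2$. This gives $\sin\delta\le0.065$, so $\delta<0.07$. All the inequalities in (\ref{eq:boot}) are therefore strict.
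\end{proof}

\subsection{First part of the proof: reflection of the variational equation} \label{sec:first}

Suppose that $\nu=0$ and $M\ge\log2$. We first show that $\gamma=(u,V)$ traces a strictly convex closed curve.

By (\ref{eq:J}), $\Gamma'=\kappa-K\ge0$. Since $J$ is analytic and not identically zero, $\Gamma$ increases strictly between its poles. Each zero $t_0$ of $u$ is a pole. Otherwise $\Gamma$ would increase on a neighbourhood of $[t_0-\tau,t_0]$, and $J=uu_1(\Gamma_1-\Gamma)$ would change sign at $t_0$. As $\Gamma$ increases near the pole, $U(t_0)u'(t_0)<0$. This means that $U(t_0)$ has the sign of $y(t_0)$.

By (\ref{eq:basic}) and (\ref{eq:V}),
\[ \gamma'(t+\tau)=-\big(Nu,\;NU+\kappa y\big)(t). \]
This vector never vanishes, since $\kappa\ge0$, and it is vertical exactly twice per period. Its slope is $\Gamma+\kappa y/y'$. Lemma~\ref{lem:shape}(a) gives
\[ (y/y')'=N(u^2-yu')/(y')^2>0, \]
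so the slope increases strictly. The tangent thus turns strictly counterclockwise, through a total angle $2\pi$, and $\gamma$ is a simple, strictly convex curve.

Take $\mu$ and $s_0$ from Lemma~\ref{lem:centre}. The chord from $\gamma(\mu-s_0)$ to $\gamma(\mu+s_0)$ meets the axis $u=0$ at a point $(0,v_0)$ inside the curve. Seen from this point, the angle swept from $\gamma(\mu-s)$ to $\gamma(\mu+s)$ increases strictly from $0$ to $2\pi$ as $s$ runs over $(0,T/2)$. It equals $\pi$ at $s_0$. Therefore the determinant
\[ W(s)=u(\mu-s)\big(V(\mu+s)-v_0\big)-u(\mu+s)\big(V(\mu-s)-v_0\big) \]
has the sign of $s_0-s$. By Lemma~\ref{lem:centre},
\begin{equation} \label{eq:pos}
\int_0^{T/2}\big[N(\mu+s)-N(\mu-s)\big]W(s)\,ds>0 .
\end{equation}

Now multiply (\ref{eq:V}) by $u(2\mu-t)$ and integrate over a period. The constant $\kappa$ disappears, because $u$ has mean zero. Integrating by parts and using $u'=-N_1u_1$, we get
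\begin{align*}
\int_0^TN(t)V(t)u(2\mu-t)\,dt&=-\int_0^TV(t+\tau)u'(2\mu-t)\,dt\\
&=\int_0^TV(t)N(2\mu-t)u(2\mu-t)\,dt .
\end{align*}
Since $I(\mu)=0$ and $\int_0^TNu=0$, we may replace $V$ by $V-v_0$. This gives
\[ \int_0^T\big[N(t)-N(2\mu-t)\big]\big(V(t)-v_0\big)u(2\mu-t)\,dt=0 . \]
Pairing $t=\mu+s$ with $t=\mu-s$ turns this integral into the one in (\ref{eq:pos}). This is a contradiction.

\subsection{Second part of the proof: the branch near the Hopf bifurcation} \label{sec:second}

Suppose that $\nu=0$ and $M\le\log2$. Let $\tilde u$ be the conjugate function of $u$, with Fourier coefficients $-i\,\sgn(k)\hat u_k$. Since $\hat u_1=ie^{i\delta}r\ne0$, we can write
\[ V=au+b\tilde u+Z,\qquad a,b\in\R,\qquad \hat Z_1=0 . \]
Both $u$ and $V$ satisfy (\ref{eq:lin}), and $\widehat{(y\tilde u)}_k=-i\widehat{(yu)}_k+2i\sum_{j\ge1}c_{k+j}\hat u_{-j}$. Therefore
\begin{equation} \label{eq:Z}
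d_k\hat Z_k+\widehat{(yZ)}_k=-2ib\sum_{j\ge1}c_{k+j}\hat u_{-j}\qquad(k\ge1).
\end{equation}
Put
\[ E=|b|g,\qquad F=|\hat Z_2|,\qquad H=\sum_{k\ge3}|\hat Z_k|,\qquad S=r+g+h+\ell . \]
Lemma~\ref{lem:fourier} gives $S\le\frac12+0.687g\le0.573$. We take (\ref{eq:Z}) for $k=1$, for $k=2$, and summed over $k\ge3$. As $|\hat u_j|=|c_j|$, we obtain
\begin{align*}
r\,|\hat Z_0+2be^{-i\delta}c_2|&\le(r+h)F+(g+\ell)H+2|b|\textstyle\sum_{j\ge2}|c_jc_{j+1}|,\\
1.814F&\le g|\hat Z_0|+\ell F+(r+\ell)H+2|b|(rh+g\ell),\\
3.15H&\le(h+\ell)|\hat Z_0|+(S+\ell)F+2SH+2|b|S\ell .
\end{align*}
With the bounds of Lemma~\ref{lem:fourier}, these become
\begin{align}
|\hat Z_0+2be^{-i\delta}c_2|&\le1.056F+0.279H+0.126E, \label{eq:Z1}\\
1.8F&\le0.106|\hat Z_0|+0.464H+0.231E, \label{eq:Z2}\\
2H&\le0.038|\hat Z_0|+0.587F+0.152E . \label{eq:Z3}
\end{align}
By (\ref{eq:Z1}), $|\hat Z_0|\le2.126E+1.056F+0.279H$. Substituting this into (\ref{eq:Z3}) and (\ref{eq:Z2}) gives
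\[ H\le0.12E+0.32F,\qquad 1.8F\le0.457E+0.112F+0.494H . \]
Hence $F\le0.34E$ and $H\le0.23E$, and the right-hand side of (\ref{eq:Z1}) is at most $0.55E$.

On the other hand, $\hat Z_0$ is real. Taking imaginary parts and using (\ref{eq:phase}), we see that the left-hand side of (\ref{eq:Z1}) is at least $2E\sin0.334\ge0.65E$. So $E=0$, and then $b=0$ and $Z=0$. Thus $V=au$, and (\ref{eq:V}) gives $\kappa=0$. The solution $(U,\kappa,\nu)$ is trivial, a contradiction.

\medskip
We have shown that $\nu\neq0$ at every point of $\cF_0$. Therefore $p=1/\theta$ has a nonvanishing derivative along this connected curve, and it is a global $C^1$ parameter. By Theorem~\ref{thm:known}(b) and (c), $p$ increases from $4$ to $\infty$ as $\alpha$ increases from $\pi/2$ to $\infty$. This proves Theorem~\ref{thm:main}. \qed

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $\alpha(p)$ be the parameter of the SOPS with period $p>4$. By Theorem~\ref{thm:known}(e), the nonconstant periodic solutions correspond to the pairs $(k,p)$. Their minimal periods $P$ satisfy $1/P=k+1/p$, and their parameters are $(1+kp)\alpha(p)$. Since $1/p$ ranges over $(0,1/4)$, the number $P$ determines $k$ and $p$, and hence the solution. For fixed $k$, both $P$ and $(1+kp)\alpha(p)$ increase strictly with $p$.
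\end{proof}

\section{Future Work} \label{sec:future}

Our proof rests on computer-assisted results through Theorem~\ref{thm:known}. In particular, the uniqueness of the SOPS supplies the sign $\kappa\ge0$ used in Section~\ref{sec:first}. We have not obtained an analytic proof that $\kappa\tau+\nu>0$, which would be the main step towards a proof of Jones' conjecture without a computer. Lemmas~\ref{lem:shape} and~\ref{lem:fourier} may be useful for this.

The reflection argument suggests a similar study of $x'(t)=-f(x(t-\tau))$ for other increasing functions $f$. Some asymmetry is needed, because odd nonlinearities have branches of solutions whose period stays equal to $4\tau$. It would be interesting to know for which convex $f$ the analogue of Theorem~\ref{thm:main} holds.

\end{document}
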